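\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cl}{\operatorname{cl}}
\DeclareMathOperator*{\FP}{FP}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sN}{\mathsf N}
\newcommand{\cSigma}{\overline\Sigma}
\newcommand{\cX}{\overline X}
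\newcommand{\cE}{\overline E}

\begin{document}
\title[Torsion forms for parabolic bundles]{Analytic torsion forms and a local index formula for families of parabolic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\db$-operators coupled to parabolic vector bundles on Riemann surfaces with cusps, when the weights are arbitrary and the pointed curve varies together with the bundle. We define analytic torsion forms for these families and prove a local index formula, in all degrees, whose transgression term is $\partial\db$ of the torsion form. The cusps contribute through the Bernoulli polynomials of the weights. We also compute the curvature of the Quillen metric with no assumption on the kernel. For flat bundles we determine this metric exactly and express the determinant through the Selberg zeta function.
\end{abstract}

\maketitle

\section*{Introduction}

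For a holomorphic family of compact K\"ahler manifolds, the families index theorem comes in three degrees of precision. In cohomology it is the Grothendieck--Riemann--Roch theorem. Bismut's superconnection turns it into an identity between differential forms, with an error term in the image of $d$. Finally, by the work of Quillen \cite{Quillen}, of Bismut, Gillet and Soul\'e \cite{BGS} and of Bismut and K\"ohler \cite{BK}, the error term is $\partial\db$ of a spectral invariant, the analytic torsion form. This last version is the one used in Arakelov geometry. Its part of degree two gives the curvature of the Quillen metric.

When the fibres are Riemann surfaces with cusps, there may be continuous spectrum, and the cusps contribute terms of their own. Takhtajan and Zograf found these terms in degree two, first on the moduli space of pointed curves \cite{TZ1} and then on the moduli space of stable parabolic bundles over a fixed curve \cite{TZ2}. Building on the heat kernel of Vaillant \cite{Vaillant}, Albin and Rochon obtained formul\ae{} in all degrees in the same two situations \cite{AR1,AR2}. In \cite{AR2} the curve is fixed. The index formula holds in cohomology for the universal bundle $E$, and up to a $d$-exact term for $\End E$. The Quillen curvature for $E$ is computed when no weight vanishes. For $\End E$, the determinant is identified with a value of the Selberg zeta function up to an unknown constant, provided that the moduli space is compact.

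Later work has concentrated on the determinant line. Freixas i Montplet \cite{Freixas}, and Freixas i Montplet and von Pippich \cite{FP}, proved Riemann--Roch isometries with explicit constants for the trivial bundle. Finski \cite{Finski1,Finski2} proved anomaly and curvature formul\ae{} for general families of curves with cusps, even degenerating ones. His bundles are twists, by powers of the logarithmic canonical bundle, of bundles whose metric is smooth across the cusps. Tian \cite{Tian} gave another proof of the formula of \cite{TZ2}. Dutour \cite{Dutour} established a Riemann--Roch isometry for flat unitary bundles on modular curves. To our knowledge, no formula of Bismut--K\"ohler type was available beyond degree two in the presence of cusps, even for the trivial bundle.

Here we prove such a formula. The pointed curve and the parabolic bundle both vary, the weights $\alpha_{ij}$ are real and may vanish, and the metric of the bundle may carry any logarithmic factor for which $\db$ is Fredholm. Suppose that the cohomology groups form bundles $\cH^0$ and $\cH^1$, and give them their $L^2$-metrics. Our main result, Theorem~\ref{index}, is the identity
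\begin{multline*}
\Ch(\cH^0)-\Ch(\cH^1)=\pi_*\big(\Td(T\Sigma)\Ch(E)\big)\\
-\sum_{i,j}\sum_{m\ge0}\frac{B_{m+1}(\alpha_{ij})}{(m+1)!}\,\psi_i^m\,e^{-\alpha_{ij}\psi_i}\Ch(E_{ij})+\frac{i}{2\pi}\partial\db\,T .
\end{multline*}
Here the $B_m$ are the Bernoulli polynomials, the $E_{ij}$ are the graded pieces of the parabolic structure, $\psi_i$ is the Chern form of the cotangent line at the $i$th puncture, and $T$ is defined by the renormalized heat supertrace of the superconnection. This refines the index formul\ae{} of both \cite{AR1} and \cite{AR2}. For rational weights, the cusp terms are the counterpart at the level of forms of those in Chiodo's formula \cite{Chiodo}.

For the determinant line, no assumption on the cohomology is needed (Theorem~\ref{curvature}). When there is no logarithmic factor, as for flat bundles, we compute the constant that relates the Quillen metric to that of the compactified surface (Theorem~\ref{constant}). This overlaps with \cite{Freixas,Dutour}, and we claim no priority for the constant in the cases treated there. We also prove the relation between the determinant and the Selberg zeta function that was predicted in \cite{AR2} (Theorem~\ref{selberg}). As an application, we obtain a closed formula for the twisted Selberg zeta value of the thrice-punctured sphere (Corollary~\ref{sphere}).

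The method is to cap off the cusps at a large height and to compare the result with a model family. In degree zero, comparisons of this kind are due to Jorgenson and Lundelius \cite{JL} and to Finski \cite{Finski1}. The model is associated to a principal bundle, so its superconnection has the description given in \cite[\S10.7]{BGV} and \cite{BG}. The constant is found by means of the Kubert identities \cite{Milnor}, which avoids any analysis of Bessel functions.

Two points are left open. We prove that $T$ is continuous, and the identity above is one of currents in which every other term is smooth. Also, $T$ is a limit of Bismut--K\"ohler forms corrected by a universal power series in $\psi_i$, and we evaluate only the constant term of that series, in the case without logarithmic factor. The series does not enter the index formula.

The plan is the following. In \S\ref{s.fam} we define the families and their models. In \S\ref{s.cap} we cap the cusps and prove a uniform spectral gap. The torsion form is constructed in \S\ref{s.tor}, and the index formula is proved in \S\ref{s.ind}. The determinant line is the subject of \S\ref{s.det}. Appendix~\ref{s.app} contains the heat kernel estimates and is independent of the other sections.

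\section{Families of parabolic vector bundles}\label{s.fam}

We write $dd^c=\frac{i}{2\pi}\partial\db$, so that $c_1(L)=-dd^c\log|e|^2$ for a holomorphic frame $e$ of a Hermitian line bundle $L$. All characteristic forms are those of Chern connections.

Let $\pi:\cX\to S$ be a proper holomorphic submersion whose fibres $\cSigma$ are connected curves. Let $P_1,\dots,P_n$ be the images of disjoint holomorphic sections, and let $X\subset\cX$ and $\Sigma\subset\cSigma$ be the complements of the $P_i$. Denote by $T\Sigma$ the vertical tangent bundle, by $K$ its dual, and by $L_i$ the line bundle $K|_{P_i}$ on $S$.

A \textbf{family of parabolic bundles} is a holomorphic bundle $\cE\to\cX$ together with flags of holomorphic subbundles $\cE|_{P_i}=V_{i1}\supset V_{i2}\supset\cdots$ and constant weights $\alpha_{i1}<\alpha_{i2}<\cdots$. Put
\[
E=\cE|_X,\qquad E_{ij}=V_{ij}/V_{i,j+1},\qquad k_{ij}=\operatorname{rank}E_{ij}.
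\]
We fix a real number $\kappa$ and assume that the weights lie in
\begin{equation}\label{weights}
[0,1)\ \text{ if }\kappa<1,\qquad (0,1)\ \text{ if }\kappa=1,\qquad (0,1]\ \text{ if }\kappa>1 .
\end{equation}
Changing the extension $\cE$ of $E$ shifts weights by integers. So \eqref{weights} is a normalization, except that it excludes integer weights when $\kappa=1$. In that case $\db$ is not Fredholm, as \eqref{mode} below shows. Flat bundles have $\kappa=0$.

\begin{definition}\label{cusp}
Let $\omega$ be a closed real $(1,1)$-form on $X$ that is positive on the fibres, and let $h$ be a Hermitian metric on $E$. These data form a \textbf{cusp family} if the following holds near each $P_i$, locally over $S$.
\begin{enumerate}
\item[(a)] There is a smooth function $w$ on a neighbourhood of $P_i$ in $\cX$, restricting on each fibre to a holomorphic coordinate centred at $P_i$, such that
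\[
\omega=4\pi\,dd^c(\sigma-\log\tau),\qquad \tau=-\log|w|^2 .
\]
Here $\sigma$ is smooth across $P_i$, harmonic on the fibres and zero on $P_i$.
\item[(b)] There is a smooth orthogonal frame $(e_a)$ of $\cE$, holomorphic on the fibres, with
\[
|e_a|^2=e^{-\alpha_a\tau}\tau^\kappa ,
\]
where each $\alpha_a$ is one of the $\alpha_{ij}$ and $V_{ij}$ is spanned by the $e_a$ with $\alpha_a\ge\alpha_{ij}$.
\end{enumerate}
\end{definition}

If $w=e^{2\pi iz}$ and $y=\operatorname{Im}z$, then $\tau=4\pi y$ and the metric on the fibre is $|dz|^2/y^2$. An isometry of $\bbH$ commuting with $z\mapsto z+1$ is a translation, so $w$ is unique on each fibre up to a phase. Two frames $(w^{-\alpha_a}e_a)$ differ by a unitary matrix that is holomorphic, hence constant, on each fibre. Thus $(e_a)$ is unique on each fibre up to $\prod_j\mathrm U(k_{ij})$. Declaring $dw$ and the $e_a$ to be orthonormal at $P_i$ therefore defines Hermitian metrics on $L_i$ and $E_{ij}$. We set $\psi_i=c_1(L_i)$.

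\begin{lemma}\label{examples}
Suppose that the fibres $\Sigma$ carry their complete hyperbolic metrics and that $\omega=2\pi c_1(K)$. Let $h$ be a smooth metric on $E\to X$ for which \textup{(b)} holds on each fibre separately. Then these data form a cusp family.
\end{lemma}

\begin{proof}
The uniformization depends smoothly on the point of $S$, so the coordinate $w$ can be chosen smooth on $X$ near $P_i$. By Cauchy's formula on the fibres, it extends smoothly across $P_i$. If $\zeta$ is a local holomorphic equation of $P_i$, then $|d\zeta|^2$ is a constant times $\tau^2|w/\partial_\zeta w|^2$. This gives (a) with $\sigma=\log|\zeta\,\partial_\zeta w/w|$.

The metric $\tau^{-\kappa}h$ is flat on the fibres near $P_i$. Its monodromy varies smoothly and has constant eigenvalues, so we can choose orthonormal flat eigenframes smoothly. Multiplying them by the $w^{\alpha_a}$ gives frames $(e_a)$, and these extend smoothly across $P_i$ by Cauchy's formula again.
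\end{proof}

The main example is a family of stable parabolic bundles of parabolic degree zero, with the flat metrics of Mehta and Seshadri \cite{MS,Biquard} chosen smoothly as in \cite{TZ2}. The lemma also applies to $\End E$, to any other tensor construction, and to $E\otimes K^\ell$, for which $\kappa=2\ell$.

Every cusp has a \textbf{model}. Let $\overline M_i\to S$ be the projective completion of $L_i^*$, marked by the zero section, and let $\tau=-\log|\cdot|^2$ on $L_i^*$. Fix smooth functions $\Phi$ and $\varphi_\alpha$ of $\tau$ with $\Phi''>0$ and
\[
\Phi=-\log\tau,\quad\varphi_\alpha=\alpha\tau-\kappa\log\tau\quad(\tau\ge1),\qquad\quad
\Phi''=e^\tau,\quad\varphi_\alpha=0\quad(\tau\le0).
\]
Give $\overline M_i$ the form $\omega'=4\pi\,dd^c\Phi(\tau)$. As parabolic bundle, take the pull-back of $\bigoplus_jE_{ij}$, with the metric of $E_{ij}$ multiplied by $e^{-\varphi_{\alpha_{ij}}}$. This is a cusp family with one cusp. Objects attached to the disjoint union of the models will carry a prime.

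For $\tau_0$ large, $w$ and $(e_a)$ identify the end $U=\{\tau>\tau_0\}$ of $X$, together with its bundle, with the end of the models. This identification is holomorphic and isometric on each fibre. In general it is not holomorphic on the total space.

\section{The $\db$-operator and its compact approximations}\label{s.cap}

Fix a smooth, concave, nondecreasing function $\chi$ such that $\chi(s)=s$ for $s\le-1$, $\chi$ is constant for $s\ge1$, and
\begin{equation}\label{chi}
\int_{-1}^1\chi'(s)^2\,ds=1 .
\end{equation}
For $Y$ large put $\tau_Y=Y+\chi(\tau-Y)$. Define $\Phi_Y$ by $\Phi_Y=-\log\tau$ for $\tau\le Y-1$ and $\Phi_Y''=\tau_Y^{-2}e^{\tau_Y-\tau}$. The \textbf{capped family} is obtained by changing $\omega$ and $h$ on $U$ to
\[
\omega_Y=\omega+4\pi\,dd^c\big(\Phi_Y(\tau)+\log\tau\big),\qquad |e_a|^2_{h_Y}=e^{-\alpha_a\tau_Y}\tau_Y^\kappa ,
\]
the $e_a$ remaining orthogonal. For $\tau\ge Y+1$ the function $\Phi_Y$ is a linear combination of $|w|^2$, $\tau$ and $1$. Hence $\omega_Y$ and $h_Y$ extend smoothly to $\cX$, and $|\partial_w|^2$ is a constant times $e^{\tau_Y}\tau_Y^{-2}$.

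The value $Y=\infty$ will stand for the original family. All estimates are uniform for $Y_0\le Y\le\infty$ and over compact subsets of $S$. Let $D_Y=\sqrt2(\db+\db^*)$ be the Dirac operator on a fibre. It is essentially self-adjoint, since the metric is complete.

\begin{lemma}\label{gap}
The $L^2$-kernel of $D_Y$ is $H^0(\cSigma,\cE)\oplus H^1(\cSigma,\cE)$. Suppose that these spaces have locally constant dimension, so that they form bundles $\cH^0$ and $\cH^1$. Then their $L^2$-metrics for $Y=\infty$ are smooth, and are the $C^\infty$ limits of those for finite $Y$. Moreover, there is $c>0$ such that $D_Y^2$ has no spectrum in $(0,c)$ for $Y_0\le Y\le\infty$.
\end{lemma}

\begin{proof}
Identify harmonic $(0,1)$-forms with holomorphic sections of $K\otimes E^*$. For $Y=\infty$, the squared norms of $w^me_a$ and $w^m\,dw\otimes e_a^*$ on $U$ are constant multiples of
\[
\int e^{-(m+\alpha_a)\tau}\tau^{\kappa-2}\,d\tau\qquad\text{and}\qquad\int e^{-(m+1-\alpha_a)\tau}\tau^{-\kappa}\,d\tau .
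\]
By \eqref{weights}, each is finite exactly when $m\ge0$. The first claim follows by Serre duality. In the coordinate $w$ and the frames $e_a$, the densities defining the two norms do not depend on the point of $S$, and they converge in $L^1$ as $Y\to\infty$. This gives the second claim.

For the gap, we first show that sections $f$ of $E$ supported in $U$ satisfy
\begin{equation}\label{hardy}
\|f\|\le C\|\db f\| .
\end{equation}
By orthogonality we may take $f=f_0(\tau)w^me_a$. Put $V=m\tau+\alpha\tau_Y-\kappa\log\tau_Y$ with $\alpha=\alpha_a$, and put $g=f_0e^{-V/2}$. Up to constants, $\|f\|^2=\int|g|^2\Phi_Y''\,d\tau$ and $\|\db f\|^2=\int|g'+\frac12V'g|^2d\tau$. Expanding $|g'+\frac12V'g-qg|^2\ge0$ with $q=\pm\epsilon/\tau$ and integrating by parts gives
\[
\int|g'+\tfrac12V'g|^2\,d\tau\ge\int\big(\pm\epsilon(\tau V'+1)-\epsilon^2\big)\frac{|g|^2}{\tau^2}\,d\tau .
\]
We have $\tau V'+1=m\tau+1+\tau\tau_Y'(\alpha-\kappa/\tau_Y)$. By concavity, $0\le\tau_Y'\le1$ and $\tau\tau_Y'\le\tau_Y\le\tau$. If $\tau_0$ is large, it follows that $\tau V'+1$ is
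\begin{itemize}
\item at least $1$ if $m\ge0$ and $\alpha>0$;
\item at least $\min(1,1-\kappa)>0$ if $m\ge0$ and $\alpha=0$;
\item at most $-1$ if $m<0$ and $\alpha<1$;
\item at most $1-\kappa<0$ if $m<0$ and $\alpha=1$.
\end{itemize}
Since $\Phi_Y''\le C\tau^{-2}$, a small $\epsilon$ and the right sign give \eqref{hardy}.

The nonzero spectrum of $D_Y^2$ is the same in both degrees. So if there were no uniform gap, we could find points $b_l\to b$ of $S$, heights $Y_l\to\infty$ (possibly infinite), and unit sections $f_l\perp\cH^0_{b_l}$ with $\|\db f_l\|\to0$. By \eqref{hardy}, the norms of the $f_l$ on a fixed compact part of $X$ are bounded below. A subsequence thus converges in $L^2_{\rm loc}$ to a nonzero, square integrable, holomorphic section $f$, and $f\in\cH_b^0$. Extend $f$ to a local section of $\cH^0$. Its norm on small neighbourhoods of the $P_i$ is uniformly small, so $0=\langle f_l,f\rangle\to\|f\|^2$. This is a contradiction.
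\end{proof}

We now compare the family with its model. Let $r=\tau_Y$ on $U$ and $r=\tau_0$ elsewhere. Near a point $p\in U$, use the fibre coordinate $\log w$ if $\tau(p)\le Y+2$, and $e^{Y/2}w$ otherwise, together with coordinates on $S$. In these \textbf{standard charts}, $r(p)^2$ times the fibre metric is uniformly equivalent to the Euclidean metric and has bounded derivatives. The connection forms in the frames $e_a/|e_a|$ are bounded with all their derivatives. Call a quantity \textbf{negligible} if in the standard charts it is $O(e^{-cr})$ with all its derivatives, for some $c>0$. For instance, a smooth function on $\cX$ that vanishes on $P_i$ is $O(e^{-r/2})$ with all its derivatives.

\begin{lemma}\label{negligible}
On $U$, the complex structures of the family and of the model have negligible difference. So do the forms $\omega_Y$ and $\omega_Y'$, and so do the Chern connections of $h_Y$ and $h_Y'$.
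\end{lemma}

\begin{proof}
Take holomorphic coordinates $(\zeta,b)$ with $P_i=\{\zeta=0\}$, and write $w=\zeta e^{f(\zeta,b)}$. In the corresponding holomorphic coordinates on $L_i^*$, the identification of the ends is $(\zeta,b)\mapsto(\zeta e^{f(\zeta,b)-f(0,b)},b)$. It differs negligibly from the identity, which gives the first claim. The second follows, because $\sigma$ and $f(\zeta,b)-f(0,b)$ are negligible.

Write $\db e_a=\sum_cA_{ca}e_c$ on $\cX$. The $A_{ca}$ are smooth combinations of the $d\bar b_j$. The matrix $A'$ of the model consists of the diagonal blocks of $A|_{P_i}$. Passing to unitary frames multiplies $(A-A')_{ca}$ by $e^{-(\alpha_c-\alpha_a)r/2}$. If $\alpha_c>\alpha_a$, the result is negligible. If $\alpha_c\le\alpha_a$, then $(A-A')_{ca}$ vanishes on $P_i$, because the flag is holomorphic. The result is then $O(e^{-(1+\alpha_c-\alpha_a)r/2})$, which is negligible since $\alpha_a-\alpha_c<1$. A unitary connection is determined by its $(0,1)$-part, so the third claim follows.
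\end{proof}

\section{The superconnection and the torsion form}\label{s.tor}

The form $\omega_Y$ determines a horizontal distribution. Let $\Omega$ be its curvature, $\omega^H$ the horizontal part of $\omega_Y$, and $\nabla$ the induced connection on the bundle of fibrewise $E$-valued $(0,\bullet)$-forms. Let $N$ be the degree of these forms. Following \cite{BK} (see also \cite[\S3]{Kohler}), put
\[
\mathbb A=D_Y+\nabla-\tfrac14\cl(\Omega),\qquad H=\mathbb A^2=D_Y^2+Q,\qquad\sN=N-1-\tfrac i2\omega^H .
\]
Here $\cl$ is Clifford multiplication, and $Q$ is a vertical operator of order at most one whose coefficients are forms of positive degree on $S$. Let $\cK(t,p)$ be the supertrace of the kernel of $\sN e^{-tH}$ at $(p,p)$, and define
\begin{equation}\label{Theta}
\Theta_Y(t)=-\sum_q(2\pi it)^{-q}\Big(\int\cK(t,p)\,dA(p)\Big)_{[2q]} .
\end{equation}
For $Y=\infty$ the integral is renormalized as in \cite{AR2}. That is, we integrate over $\{y\le R\}$, discard a multiple of $\log R$, and let $R\to\infty$.

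Call a function $\Theta(t)$ \textbf{admissible} if it has a complete expansion as $t\to0$ in the terms $t^{j/2}$ and $t^{j+1/2}\log t$, with $j\in\bbZ$ bounded below, and if it is a Laurent polynomial plus $O(e^{-ct})$ as $t\to\infty$. We then set
\[
\cM\Theta=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)t^{s-1}\Theta(t)\,dt ,
\]
where each integral is continued meromorphically. Monomials in $t$ contribute zero. The \textbf{torsion form} is $T_Y=\cM\Theta_Y$, and we write $T=T_\infty$.

For finite $Y$, the form $T_Y$ is the Bismut--K\"ohler form for $\omega_Y/2$, plus a closed form due to our use of $N-1$ in place of $N$. The shift is made so that the part of degree zero involves the Laplacian $\Delta=2\db^*\db$ on sections of $E$, as in \cite{AR2}. When $\cH^0$ and $\cH^1$ are bundles, \cite[Theorem 3.9]{BK} states that
\begin{equation}\label{BK}
dd^c\,T_Y=\Ch(\cH^0)_Y-\Ch(\cH^1)_Y-\pi_*\big(\Td(T\Sigma)\Ch(E)\big)_Y\qquad(Y<\infty).
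\end{equation}

The model is associated to a principal $\mathrm U(1)\times\prod_j\mathrm U(k_{ij})$-bundle. If $\xi$ generates the rotations of the fibre, then $\Omega'$ is a constant times $\psi_i\xi$, and $\nabla'$ supercommutes with $D_Y$ and $\cl(\Omega')$ (see \cite[\S10.7]{BGV}). On the summand $E_{ij}$, the operator $H'$ is therefore the sum of the curvature of $E_{ij}$ and of $H_{\alpha_{ij}}(\psi_i)$, where
\begin{equation}\label{model}
H_\alpha(x)=D_Y^2+x\big(c_1\mathcal L_\xi+c_2[D_Y,\cl(\xi)]\big)+c_3x^2|\xi|^2 .
\end{equation}
This operator acts on a sphere with a line bundle of metric $e^{-\varphi_\alpha}$, capped at height $Y$, and we treat $x$ as a nilpotent variable. Similarly $\sN'=N-1+c_4x\Phi_Y'$. The $c_l$ are absolute constants whose values will not matter. Consequently
\[
\Theta_Y'(t)=\sum_{i,j}\vartheta_Y(t;\alpha_{ij},\psi_i)\Ch(E_{ij}),
\]
where the power series $\vartheta_Y(t;\alpha,x)$ in $x$ does not depend on the family.

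\begin{lemma}\label{tame}
The operators $H$ and $H'$ form a tame pair in the sense of Appendix~\textup{\ref{s.app}}, uniformly in $Y$.
\end{lemma}

\begin{proof}
Conditions (T1) and (T2) hold by the description of the standard charts. The superconnection is given by a local formula in $\omega_Y$, the complex structure and the connection of $E$, and this formula loses at most powers of $r$. By Lemma~\ref{negligible}, $H-H'$ and $\sN-\sN'$ are negligible. The operator $H-H'$ has order one, since the Dirac operators agree on $U$.

The operators $\mathcal L_\xi-\nabla_\xi$ and $[D_Y,\cl(\xi)]+2\nabla_\xi$ are endomorphisms. They are bounded by a constant times $1+\tau_Y'$, hence uniformly. Also $|\xi|\le C/r$. So $|Qf|\le C(r^{-1}|\nabla f|+|f|)$, and likewise for $Q'$. Condition (T3) now follows from \eqref{garding}.
\end{proof}

\begin{lemma}\label{admissible}
Each coefficient of $\vartheta_\infty(t;\alpha,x)$ is well defined and admissible.
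\end{lemma}

\begin{proof}
On $U$, the operator $\mathcal L_\xi-\nabla_\xi$ is $-i\alpha$ plus a constant matrix times $1/y$. Subtract the constant $-ic_1\alpha x$ from \eqref{model}. This only multiplies the heat kernel by a polynomial in $t$. The remaining operator $H$ has the form
\[
H=D^2+\frac xy\,Q_1+\frac{x^2}{y^2}\,Q_2\qquad\text{on }U,
\]
where the lifts of $D$, $Q_1$ and $Q_2$ to $\bbH$ are invariant under the maps $z\mapsto az+b$.

\emph{Short time.} Extend $y$ to a positive function on the punctured sphere, and conjugate $H$ by the operator that multiplies $x^j$ by $y^j$. On $U$, the result agrees with an operator on the cylinder $C=\bbZ\backslash\bbH$ whose lift to $\bbH$ is invariant. These two operators have bounded coefficients and live on surfaces of bounded curvature. So they form a tame pair, with $r$ comparable to $y+1/y$ on $C$. By Proposition~\ref{compare}(i), it suffices to expand the renormalized integral of $\phi\cK_C$, where $\phi$ is a cutoff equal to one for $y$ large.

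Summing the heat kernel of the lift over $\bbZ$, we find that the coefficient of $x^j$ in $\cK_C$ is
\begin{equation}\label{periodize}
y^{-j}\sum_{l\in\bbZ}e^{2\pi il\alpha}F_j(t,l/y).
\end{equation}
Here $F_j(t,v)$ is a component of the heat kernel of the invariant operator between two points of height one, at horizontal displacement $v$ and at distance $d(v)$. For $t\le1$ it is $O(t^{-1}e^{-d(v)^2/Ct})$. Near $v=0$ it has the usual expansion $t^{-1}e^{-d(v)^2/4t}\sum_mu_{jm}(v)t^m$, with smooth coefficients.

The term $l=0$ has an expansion in integer powers of $t$. In the other terms, the Gaussian bound allows us to replace $\phi$ by $1$ with an error $O(t^\infty)$. Their integral over $0<y\le R$ is
\begin{equation}\label{orbital}
\sum_\pm\int_0^\infty v^jF_j(t,\pm v)\sum_{1\le l\le Rv}\frac{e^{\pm2\pi il\alpha}}{l^{j+1}}\,dv .
\end{equation}
The inner sum converges boundedly as $R\to\infty$, unless $j=0$ and $\alpha\in\bbZ$. In that case it is $\log(Rv)+\gamma+o(1)$. So the finite part exists, and it is a linear combination of the integrals $\int_0^\infty v^jF_j(t,\pm v)\,dv$ and $\int_\bbR F_0(t,v)\log|v|\,dv$. Substituting $v=\sqrt t\,v'$ gives expansions in powers of $\sqrt t$, together with the single logarithmic term $\frac12\log t\int_\bbR F_0\,dv$. By parity, this last integral expands in odd powers of $\sqrt t$.

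\emph{Long time.} The operator $H$ commutes with rotations. Put $u=\log y$. On the Fourier mode of $w^m$ over $U$, the operator $D^2$ is unitarily equivalent, in the two degrees, to
\begin{equation}\label{mode}
-\partial_u^2+W^2\mp\partial_uW,\qquad W=2\pi(m+\alpha)y+\tfrac12(1-\kappa).
\end{equation}
Call the mode resonant if $m+\alpha=0$.

On the sum of the other modes, \eqref{mode} gives $\|rf\|\le C(\|Df\|+\|f\|)$. By Lemma~\ref{semigroup}, all the operators $r^{a+1}e^{-tH}r^{-a}$, $a\in\bbR$, are bounded there. Composing four of them shows that $r^4e^{-tH}$ is bounded, so $e^{-tH}$ is of trace class by the same lemma. By Lemma~\ref{gap} and \eqref{decay}, the contribution of these modes is a polynomial plus $O(e^{-ct})$.

A resonant mode exists only if $\alpha\in\bbZ$, and then $\kappa\ne1$. On this mode, $H=H''+O(1/y)$ over $U$, where $H''=-\partial_u^2+\frac14(1-\kappa)^2$ and the error has order zero. Also $\sN=N-1+O(1/y)$. Regard $H''$ as an operator on $\bbR$, with a weight $r$ comparable to $e^{|u|}$. In one variable the Sobolev inequality loses no power of $r$, and $\int r^{-1/2}du<\infty$. So the proof of Lemma~\ref{semigroup} shows that $r^{a-1/2}e^{-tH}r^{-a}$ is of trace class on this mode, and likewise for $H''$. By Duhamel's formula, $r^{1/2}(e^{-tH}\phi-\phi e^{-tH''})r^{1/2}$ is bounded. By \eqref{double}, $e^{-tH}\phi-\phi e^{-tH''}$ is then of trace class, and the proof of Proposition~\ref{compare}(ii) applies. Finally, the heat kernel of $H''$ on the diagonal is the constant $(4\pi t)^{-1/2}e^{-t(1-\kappa)^2/4}$, which decays exponentially.
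\end{proof}

\begin{theorem}\label{limit}
Suppose that $\dim H^0(\cSigma,\cE)$ is locally constant on $S$. Then $\Theta_\infty$ is admissible and $T$ is continuous. There are power series $R_Y(\alpha,x)$ in $x$, independent of the family, such that locally uniformly on $S$,
\[
T=\lim_{Y\to\infty}\Big(T_Y+\sum_{i,j}R_Y(\alpha_{ij},\psi_i)\Ch(E_{ij})\Big).
\]
\end{theorem}

\begin{proof}
Let $\phi$ be a cutoff supported in $U$ and equal to one for $\tau\ge\tau_0+1$. Up to the factors $-(2\pi it)^{-q}$, the difference $\Theta_Y-\Theta_Y'$ is
\[
\int_U\phi\,(\cK-\cK')+\int(1-\phi)\cK-\int(1-\phi)\cK' .
\]
By Lemmas~\ref{gap} and~\ref{tame}, Proposition~\ref{compare} applies to each term, uniformly in $Y$. In particular $\Theta_\infty-\Theta_\infty'$ is admissible, and so is $\Theta_\infty$ by Lemma~\ref{admissible}. If $b_l\to b$ in $S$ and $Y_l\to\infty$, the data converge on each set $\{r\le R\}$. By part (iii) of the proposition, $\cM(\Theta_{Y_l}-\Theta'_{Y_l})(b_l)\to\cM(\Theta_\infty-\Theta_\infty')(b)$. This is the claim, with $R_Y=\cM\vartheta_\infty-\cM\vartheta_Y$.
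\end{proof}

\section{The index formula}\label{s.ind}

Let $B_m(\alpha)$ be the Bernoulli polynomials, and put
\[
\cB(\alpha,x)=\frac{e^{\alpha x}}{e^x-1}-\frac1x=\sum_{m\ge0}\frac{B_{m+1}(\alpha)}{(m+1)!}\,x^m .
\]

\begin{lemma}\label{caps}
The fibre integral $\pi_*(\Td(T\Sigma)\Ch(E))$ converges to a smooth form on $S$. Locally uniformly, $\pi_*(\Td(T\Sigma)\Ch(E))_Y$ tends to
\[
\pi_*\big(\Td(T\Sigma)\Ch(E)\big)-\sum_{i,j}\cB(\alpha_{ij},\psi_i)\,e^{-\alpha_{ij}\psi_i}\Ch(E_{ij})
\]
as $Y\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{negligible}, the integrand on $U$ differs negligibly from that of the model. Consider the summand $E_{ij}$ of the model, and write $\alpha=\alpha_{ij}$ and $\psi=\psi_i$. For any function $f(\tau)$,
\[
dd^cf=f''\,\tfrac i{2\pi}\partial\tau\wedge\db\tau-f'\psi ,
\]
and $\frac i{2\pi}\partial\tau\wedge\db\tau$ integrates to $d\tau$ over the circles of the fibre. The metric of $T\Sigma$ is that of $L_i^*$ times $e^{\tau_Y}\tau_Y^{-2}$, up to a constant. The metric of $E$ is that of $E_{ij}$ times $e^{-\alpha\tau_Y}\tau_Y^\kappa$. Thus the horizontal part of $c_1(T\Sigma)$, and that of the Chern form of the factor $e^{-\alpha\tau_Y}\tau_Y^\kappa$, are
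\[
a=-\psi\big(1-\tau_Y'+2\tau_Y'/\tau_Y\big),\qquad b=-\psi\,\tau_Y'\,(\alpha-\kappa/\tau_Y).
\]
Their vertical parts are $-a'/\psi$ and $-b'/\psi$ times $\frac i{2\pi}\partial\tau\wedge\db\tau$. The integral over $\tau_1\le\tau\le\tau_2$ is therefore
\[
-\frac1\psi\Big[\frac{a}{1-e^{-a}}\,e^b\Big]_{\tau_1}^{\tau_2}\Ch(E_{ij}),
\]
where we divide by $\psi$ as a formal variable.

For $Y=\infty$, the pair $(a,b)$ tends to $(0,-\alpha\psi)$ as $\tau\to\infty$. This proves the convergence. For finite $Y$, the pair goes from $(0,-\alpha\psi)+O(1/Y)$ at $\tau=Y-1$ to $(-\psi,0)$ at $\tau=Y+1$, and it is constant afterwards. The contribution of the cap therefore tends to
\[
\Big(\frac{e^{-\alpha\psi}}\psi-\frac1{e^\psi-1}\Big)\Ch(E_{ij})=-\cB(\alpha,\psi)\,e^{-\alpha\psi}\Ch(E_{ij}).\qedhere
\]
\end{proof}

\begin{theorem}\label{index}
Consider a cusp family for which $\dim H^0(\cSigma,\cE)$ is locally constant, and give $\cH^0=\ker\db$ and $\cH^1=\ker\db^*$ their $L^2$-metrics. Then, as currents on $S$,
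\begin{multline*}
\Ch(\cH^0)-\Ch(\cH^1)=\pi_*\big(\Td(T\Sigma)\Ch(E)\big)\\
-\sum_{i,j}\cB(\alpha_{ij},\psi_i)\,e^{-\alpha_{ij}\psi_i}\Ch(E_{ij})+dd^c\,T .
\end{multline*}
\end{theorem}

\begin{proof}
The forms $R_Y(\alpha_{ij},\psi_i)\Ch(E_{ij})$ are $\partial$- and $\db$-closed. By Theorem~\ref{limit}, $dd^c\,T_Y\to dd^c\,T$ as currents. Let $Y\to\infty$ in \eqref{BK}, and use Lemmas~\ref{gap} and~\ref{caps}.
\end{proof}

Since $dd^c\,T$ is smooth, $T$ agrees with a smooth form modulo $\partial$- and $\db$-exact currents \cite[Theorem 1.2.2]{GS}.

Now let $E$ be a family of stable parabolic bundles of parabolic degree zero over a family of hyperbolic surfaces. The extension of $\End E$ given by \eqref{weights} is the bundle of parabolic endomorphisms. Its frames are $e_a\otimes e_c^*$ for $\alpha_a\ge\alpha_c$, and $w\,e_a\otimes e_c^*$ for $\alpha_a<\alpha_c$. Its weights are thus the fractional parts $\{\alpha_{ij}-\alpha_{il}\}$. The graded pieces are sums of the bundles $E_{ij}\otimes E_{il}^*$, twisted by $L_i$ when $j<l$. By stability, $\cH^0$ is spanned by the identity, whose norm is constant. Hence we get the following.

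\begin{corollary}\label{end}
For the family $\End E$,
\begin{multline*}
1-\Ch(\cH^1)=\pi_*\big(\Td(T\Sigma)\Ch(\End E)\big)+dd^c\,T\\
-\sum_{i,j,l}\cB\big(\{\alpha_{ij}-\alpha_{il}\},\psi_i\big)\,e^{-(\alpha_{ij}-\alpha_{il})\psi_i}\Ch(E_{ij})\Ch(E_{il}^*).
\end{multline*}
\end{corollary}

Only local universal bundles are needed here, since $\End E$ and its metric do not depend on their choice.

\begin{remark}
\textup{For a fixed pointed curve we have $\psi_i=0$, and the cusp term in Theorem~\ref{index} is $\sum(\frac12-\alpha_{ij})\Ch(E_{ij})$. The cusp terms of \cite[Theorems 4.2 and 4.4]{AR2} are obtained from ours by replacing each nonzero weight $\alpha$ by $1-\alpha$. This amounts to reversing the loops around the punctures. With the normalization $|e_a|=|w|^{\alpha_a}$, the sign given here is forced by the Riemann--Roch theorem for $\cE$.}
\end{remark}

\section{The Quillen metric on the determinant line bundle}\label{s.det}

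Let $\lambda=\det R\pi_*\cE$, whose fibres are $\det H^0\otimes(\det H^1)^{-1}$. We no longer assume that the cohomology has constant dimension. On each fibre, put
\[
\log\det\Delta=-T_{[0]},\qquad\|\cdot\|_Q^2=(\det\Delta)^{-1}\,\|\cdot\|_{L^2}^2 .
\]
These are the determinant and the Quillen metric of \cite{AR2}. For finite $Y$, we use three results of \cite{BGS}. The Quillen metric $\|\cdot\|_{Q,Y}$ is smooth. Its Chern form is the part of degree two of $\pi_*(\Td(T\Sigma)\Ch(E))_Y$. Finally, its variation with the metrics is given by a local anomaly formula. If $E$ has rank one and the metrics of $T\Sigma$ and $E$ are multiplied by $e^{-\epsilon\dot a}$ and $e^{-\epsilon\dot\varphi}$, this formula reads
\begin{equation}\label{anomaly}
\partial_\epsilon\log\|\cdot\|_Q^2=-\int_{\cSigma}\Big[\dot a\Big(\frac{c_1(T\Sigma)}6+\frac{c_1(E)}2\Big)+\dot\varphi\Big(\frac{c_1(T\Sigma)}2+c_1(E)\Big)\Big].
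\end{equation}

\begin{theorem}\label{curvature}
For every cusp family, $\|\cdot\|_Q$ is a constant multiple of $\|\cdot\|_{Q,Y}$. In particular it is smooth, and its Chern form is
\[
\pi_*\big(\Td(T\Sigma)\Ch(E)\big)_{[2]}+\sum_{i,j}\Big[\Big(\frac12-\alpha_{ij}\Big)c_1(E_{ij})+k_{ij}\Big(\frac{\alpha_{ij}^2}2-\frac1{12}\Big)\psi_i\Big].
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{gap} and Theorem~\ref{limit} to a single fibre. They give
\begin{equation}\label{Qlimit}
\log\|\cdot\|_Q^2=\lim_{Y\to\infty}\Big(\log\|\cdot\|^2_{Q,Y}+\sum_{i,j}k_{ij}R_Y(\alpha_{ij},0)\Big).
\end{equation}
Two capped metrics differ only on $U$, where all the fibres are isometric. By the anomaly formula, the ratio of their Quillen metrics is a constant independent of the point of $S$. This proves the first claim. The Chern form of $\|\cdot\|_Q$ is then that of $\|\cdot\|_{Q,Y}$ for every $Y$, and Lemma~\ref{caps} computes it.
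\end{proof}

For the rest of this section, $\kappa=0$. We will compute $R_Y(\alpha,0)$, starting from explicit formul\ae{} on the sphere. On $\bbC^*$, with $w=e^{-\tau/2+i\theta}$, consider the metric $e^{-a(\tau)}(\frac14d\tau^2+d\theta^2)$ and a holomorphic frame $e$ of a line bundle with $|e|^2=e^{-\varphi(\tau)}$. Put $\eta=\varphi+a/2$.

\begin{lemma}\label{P1}
Suppose that both metrics extend smoothly to the sphere, and that $\varphi'\to1$ as $\tau\to-\infty$. Put $a_\pm=\lim_{\tau\to\pm\infty}(a-|\tau|)$ and
\[
A=-\frac1{24}\int(a'^2-1)\,d\tau+\frac{a_++a_-}{12}+4\zeta'(-1)-\frac16+\frac{\log2}3 .
\]
If $\varphi'\to0$ as $\tau\to+\infty$, so that the bundle is $\cO(-1)$, then
\begin{equation}\label{O1}
-\log\det\Delta=A+\frac12\int\Big(\eta'-\frac12\Big)^2d\tau .
\end{equation}
If $\varphi'\to-1$, so that the bundle is $\cO(-2)$, put $\eta_\pm=\lim_{\tau\to\pm\infty}(\eta+|\tau|/2)$. Then
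\begin{equation}\label{O2}
-\log\det\Delta+\log\int e^\varphi d\tau=A+\frac12\int\Big(\eta'^2-\frac14\Big)d\tau+\frac{\eta_++\eta_-}2+\log2 .
\end{equation}
\end{lemma}

\begin{proof}
Up to constants, the left sides are the values of $\log\|\cdot\|_Q^2$ on $1$ and on $\frac{dw}w\otimes e^*$. By \eqref{anomaly}, their variation is $-\int(\dot\eta\eta''-\frac1{12}\dot aa'')\,d\tau$. Integration by parts shows that the right sides have the same variation.

It remains to check the round metric $a=2\log\cosh(\tau/2)$, for which $A=4\zeta'(-1)$. For $K^{1/2}$ we have $\eta=\tau/2$, and the eigenvalues are $l^2$ with multiplicity $2l$. So both sides of \eqref{O1} equal $4\zeta'(-1)$. For $K$ we have $\varphi=-a$, and the determinant is the classical one for functions, $\exp(\frac12-4\zeta'(-1))$. So both sides of \eqref{O2} equal $4\zeta'(-1)-\frac12+\log4$.
\end{proof}

Let $F(t,v)$ be the scalar heat kernel of $\bbH$ between $i$ and $i+v$. It is positive, and $\int_\bbR F\,dv=g(t)$, where $g(t)=(4\pi t)^{-1/2}e^{-t/4}$. Define the parabolic term
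\[
P_\alpha(t)=\FP_{R\to\infty}\int_0^R\sum_{l\ne0}e^{2\pi il\alpha}F(t,l/y)\,\frac{dy}{y^2}.
\]

\begin{lemma}\label{parabolic}
For $s\ge1$ we have $\cM(e^{-ts(s-1)}P_\alpha)=-\log G_\alpha(s)$, where
\[
G_\alpha(s)=|2\sin\pi\alpha|^{\frac12-s}\quad(\alpha\notin\bbZ),\qquad\quad
G_\alpha(s)=\frac{\sqrt{\pi(2s-1)}}{2^{s-\frac12}\,\Gamma(s+\frac12)}\quad(\alpha\in\bbZ).
\]
\end{lemma}

\begin{proof}
Put $\nu=s-\frac12$, so that $\cM(e^{-ts(s-1)}g)=-\nu$. If $\alpha\notin\bbZ$, then \eqref{orbital} gives $P_\alpha=-g\log|2\sin\pi\alpha|$, and the claim follows. If $\alpha\in\bbZ$, Selberg's evaluation \cite[\S10.3]{Iwaniec} is
\[
P_0(t)=-g(t)\log2+\frac14e^{-t/4}-\frac1{2\pi}\int_\bbR e^{-t(p^2+\frac14)}\frac{\Gamma'}\Gamma(1+ip)\,dp .
\]
By residues, the $\nu$-derivative of $-\cM(e^{-ts(s-1)}P_0)$ is
\[
2\nu\int_0^\infty e^{-ts(s-1)}P_0(t)\,dt=-\log2+\frac1{2\nu}-\frac{\Gamma'}\Gamma(1+\nu).
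\]
This is also the derivative of $\log G_0$. The short time expansion of $P_0$ involves only odd powers of $\sqrt t$, so $\cM(e^{-ts(s-1)}P_0)$ has no constant term as $\nu\to\infty$. By Stirling's formula, neither does $\log G_0$.
\end{proof}

\begin{theorem}\label{constant}
If $\kappa=0$, then as $Y\to\infty$,
\[
R_Y(\alpha,0)=c(\alpha)-\tfrac12B_2(\alpha)\,Y-\big(\alpha-\tfrac13\big)\log Y+o(1),
\]
where
\[
c(\alpha)=\frac1{12}-2\zeta'(-1)+
\begin{cases}
\dfrac12\log\dfrac{\Gamma(1-\alpha)}{\Gamma(\alpha)},&0<\alpha<1,\\[8pt]
-\dfrac12\log4\pi,&\alpha=0 .
\end{cases}
\]
\end{theorem}

Together with \eqref{Qlimit}, this determines the Quillen metric from that of the capped surface. When the pointed curve is fixed, it also makes Theorem~\ref{limit} explicit in all degrees.

\begin{proof}
\emph{Step 1: existence of $c(\alpha)$.} In the notation of Lemma~\ref{P1}, a cusp of weight $\alpha$ at $w=0$ means that $a=2\log(\tau/2)$ and $\varphi'=\alpha$ for $\tau$ large. Capping changes these to $a=2\log(\tau_Y/2)+\tau-\tau_Y$ and $\varphi'=\alpha\tau_Y'$. Substitute this in \eqref{O1}. The terms linear in $\tau_Y'$ cancel against the dependence of $a_+$ on $\chi$. Up to $o(1)$, the quadratic terms depend on $\chi$ only through \eqref{chi}. So we may compute as if $\tau_Y=\min(\tau,Y)$, and the same is true for \eqref{O2}.

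For a sphere with one cusp, \eqref{O1} then equals $\frac12B_2(\alpha)Y+(\alpha-\frac13)\log Y$ plus a convergent term. By Theorem~\ref{limit}, $R_Y(\alpha,0)$ has the stated form for some number $c(\alpha)$. Hence, for every surface with cusps,
\begin{equation}\label{FP}
-\log\det\Delta=\FP_{Y\to\infty}\big(-\log\det\Delta_Y\big)+\sum_{i,j}k_{ij}\,c(\alpha_{ij}),
\end{equation}
where the finite part discards multiples of $Y$ and $\log Y$. Put $\tilde c=c+2\zeta'(-1)-\frac1{12}$ and
\[
f(\alpha)=\tilde c(\alpha)+\log G_\alpha(1)-\log\frac{\Gamma(1-\alpha)}{\sqrt{2\pi}},\qquad0\le\alpha<1 .
\]
We have $G_0(1)=\sqrt2$ and $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$. So the theorem is equivalent to $f=0$.

\emph{Step 2: $f$ is continuous on $\bbR/\bbZ$.} Fix a rotationally symmetric metric on the sphere with one cusp. For $-1<\alpha<1$, let $\Delta_\alpha$ be the Laplacian for $\varphi'=1-(1-\alpha)\chi_1$. Here $\chi_1(\tau)$ is nondecreasing, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. We normalize $\varphi=\alpha\tau$ for $\tau$ large.

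The curvature of the bundle is nonpositive and not identically zero. By the Bochner formula and Kato's inequality, $\Delta_\alpha\ge c>0$, locally uniformly in $\alpha$. The Laplacian of the flat bundle of weight $\alpha$ on the cylinder $C$ is at least $\frac14$. These two operators form a tame pair that depends continuously on $\alpha$. By \eqref{periodize}, the renormalized heat trace of $\Delta_\alpha$ is $P_\alpha(t)$, plus terms covered by Proposition~\ref{compare}, plus
\[
F(t,0)\int_C\phi\,dA-\int_C(1-\phi)\sum_{l\ne0}e^{2\pi il\alpha}F(t,l/y)\,dA .
\]
The last integral is continuous in $\alpha$ and uniformly $O(t^\infty)$ as $t\to0$. It is also bounded by $C\int F(t,v)\log(2+|v|)\,dv$. This decays exponentially as $t\to\infty$, by H\"older's inequality between $\int F\,dv=g$ and $\int v^2F\,dv=O(e^{Ct})$. Hence $\log\det\Delta_\alpha-\log G_\alpha(1)$ is continuous on $(-1,1)$.

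For $\alpha\ge0$, the parabolic bundle is $\cO(-1)$ with weight $\alpha$. For $\alpha<0$, it is $\cO(-2)$ with weight $1+\alpha$. With the cap $\min(\tau,Y)$, the integrands in \eqref{O1} and \eqref{O2} vanish for $\tau>Y$. As functions of $\alpha$, the right side of \eqref{O2} then exceeds that of \eqref{O1} by
\[
\eta(Y)+\log2=\alpha Y+\log Y .
\]
So the two have the same finite part $\Lambda(\alpha)$, which is a polynomial in $\alpha$. By \eqref{FP},
\[
-\log\det\Delta_\alpha=\Lambda(\alpha)+
\begin{cases}
c(\alpha),&\alpha\ge0,\\
c(1+\alpha)-\log\int e^\varphi d\tau,&\alpha<0 .
\end{cases}
\]
As $\alpha\to0^-$, both $\int e^\varphi d\tau$ and $\Gamma(-\alpha)$ equal $|\alpha|^{-1}+O(1)$. It follows that $f$ is continuous on $[0,1)$ and that $f(1^-)=f(0)$.

\emph{Step 3: the Kubert identities.} Consider $\cO(-1)$ on a sphere with two cusps of nonzero weights $\alpha$ and $\beta$. Then $\varphi'=\alpha$ near $+\infty$ and $\varphi'=1-\beta$ near $-\infty$. Expanding the square in \eqref{O1} and using \eqref{FP} gives
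\begin{equation}\label{two}
-\log\det\Delta=\FP_{Y\to\infty}\int_{-Y}^Y\Big(\frac{B_2(\varphi')}2+\frac{a'B_1(\varphi')}2+\frac{a'^2}{12}\Big)d\tau+\tilde c(\alpha)+\tilde c(\beta).
\end{equation}
The coefficient of $\log Y$ in the integral is $B_1(\alpha)+B_1(\beta)$.

Pull the metric of the surface back by the covering $w=\tilde w^d$. Upstairs we have $\tilde\tau=\tau/d$ and $\tilde a=a-2\log d$, and the two ends are again cusps. Take a bundle $e^{-\tilde\varphi}$ upstairs with both weights equal to $\alpha\in(0,1)$. Its direct image is the orthogonal sum of the line bundles with $\varphi_j'=(\tilde\varphi'+j)/d$ for $0\le j<d$. At each cusp, their weights are the numbers $(\alpha+j)/d$ in some order.

All the heat operators involved are of trace class, so the determinant upstairs is the product of those downstairs. By the multiplication formula for Bernoulli polynomials, the integrand of \eqref{two} upstairs is the sum of those downstairs, as a $1$-form. The cutoff $Y$ upstairs corresponds to $dY$ downstairs. So the finite part upstairs exceeds the sum of those downstairs by $2B_1(\alpha)\log d$. Therefore
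\[
\sum_{j=0}^{d-1}\tilde c\Big(\frac{\alpha+j}d\Big)=\tilde c(\alpha)+\Big(\alpha-\frac12\Big)\log d .
\]
By Gauss's multiplication formula, $\log(\Gamma(1-\alpha)/\sqrt{2\pi})$ satisfies the same identity. The function $\log(2\sin\pi\alpha)$ satisfies it without the last term. Hence $\sum_jf((\alpha+j)/d)=f(\alpha)$ for all $d$.

The Fourier coefficients of $f$ thus satisfy $\hat f(m)=d\,\hat f(dm)$. So $\hat f(0)=0$ and $\hat f(\pm d)=\hat f(\pm1)/d$. This means that $f$ is a linear combination of $\log(2\sin\pi\alpha)$ and $\alpha-\frac12$. By Step 2, $f=0$.
\end{proof}

Now let $\Sigma=\Gamma\backslash\bbH$ be a hyperbolic surface of genus $g$ with $n$ cusps. Let $E$ be the flat bundle of a representation $\rho:\Gamma\to\mathrm U(k)$. For $s>1$, the Selberg zeta function is
\[
Z(s,\rho)=\prod_\gamma\prod_{l\ge0}\det\big(1-\rho(\gamma)e^{-(s+l)\ell(\gamma)}\big),
\]
where $\gamma$ runs over the primitive hyperbolic conjugacy classes and $\ell(\gamma)$ is the length. Let $\mathsf G$ be the Barnes function, and put
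\[
I(s)=\frac{(2\pi)^{s-\frac12}\,e^{2\zeta'(-1)-(s-\frac12)^2}}{\Gamma(s)\,\mathsf G(s)^2}.
\]
We define $\log\det(\Delta+s(s-1))$ to be $-\cM(e^{-ts(s-1)}\Theta_\infty)$.

\begin{theorem}\label{selberg}
For $s>1$,
\[
\det\big(\Delta+s(s-1)\big)=Z(s,\rho)\,I(s)^{k(2g-2+n)}\prod_{i,j}G_{\alpha_{ij}}(s)^{k_{ij}} .
\]
The determinant $\det\Delta$ is given by the same formula at $s=1$, with $Z(s,\rho)$ replaced by its leading Taylor coefficient there.
\end{theorem}

\begin{proof}
The renormalized heat trace is the finite part of the truncated integral of the heat kernel of $\bbH$ summed over $\Gamma$. This is the geometric side of Selberg's trace formula \cite[Chapter 10]{Iwaniec}, with each conjugacy class weighted by $\operatorname{tr}\rho$. As in \cite{Sarnak}, the hyperbolic classes contribute $Z(s,\rho)$ to the determinant. The identity contributes $I(s)$ for each unit of rank and each $2\pi$ of area. The parabolic classes contribute $\sum k_{ij}P_{\alpha_{ij}}$ to the trace, and Lemma~\ref{parabolic} applies.

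For the last claim, note that the trace minus $h^0=\dim\ker\Delta$ decays exponentially. So $\det(\Delta+s(s-1))/(s(s-1))^{h^0}$ tends to $\det\Delta$ as $s\to1$.
\end{proof}

Applied to $\operatorname{Ad}\rho$, this gives the constant in \cite[Corollary 5.5]{AR2} and removes the hypotheses made there on the moduli space. Combined with Theorem~\ref{constant}, it also evaluates Selberg zeta values. Here is the simplest case.

\begin{corollary}\label{sphere}
Let $\rho$ be a unitary character of the fundamental group of $\bbC\setminus\{0,1\}$ whose weights $\alpha_1,\alpha_2,\alpha_3\in[0,1)$ have sum $1$. Then
\[
Z(1,\rho)=C\,\frac{16^{\,\alpha_1^2+\alpha_2^2+\alpha_3^2}}{\Gamma(1-\alpha_1)\Gamma(1-\alpha_2)\Gamma(1-\alpha_3)},
\]
where $C>0$ does not depend on $\rho$.
\end{corollary}

\begin{proof}
Here $\cE=\cO(-1)$, which has no cohomology. By Theorem~\ref{selberg}, formula \eqref{FP} and the identity $f=0$,
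\[
-\log Z(1,\rho)=\Lambda+\sum_i\log\Gamma(1-\alpha_i)+\text{const},\qquad\Lambda=\FP_{Y\to\infty}(-\log\det\Delta_Y).
\]
In the coordinate $\zeta$ of $\bbC$, the flat metric is $|\zeta|^{2\alpha_1}|1-\zeta|^{2\alpha_2}$. So $-\log h_Y$ is an affine function of $(\alpha_1,\alpha_2)$. Let $\varphi$ be its linear part. By \eqref{anomaly}, $\Lambda$ is a polynomial of degree two in the weights, and its quadratic part is the finite part of $\frac i{4\pi}\int\partial\varphi\wedge\db\varphi$.

By the expansion of the modular $\lambda$-function, each of $\zeta$, $1-\zeta$ and $1/\zeta$ is $16w+O(w^2)$ at its cusp. Green's formula then gives the quadratic part
\[
-\big(\alpha_1^2+\alpha_2^2+(\alpha_1+\alpha_2)^2\big)\log16 .
\]
The isometries of the surface permute the cusps, so $\Lambda$ is symmetric in the three weights. Hence $\Lambda=-\log16\sum_i\alpha_i^2+\text{const}$.
\end{proof}

\appendix
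\section{Comparison of heat kernels}\label{s.app}

Let $D$ be a self-adjoint Dirac type operator on a complete Riemannian surface $Z$, and put $\|f\|_1=\|Df\|+\|f\|$. Let $H=D^2+Q$, where $Q$ has order at most one. Sections may have coefficients in an auxiliary vector space, such as $\Lambda T_b^*S$. We call $H$ \textbf{tame} with weight $r\ge1$ if the following hold.
\begin{enumerate}
\item[(T1)] $|d\log r|\le C$ and $\int_Zr^{-2}dA\le C$.
\item[(T2)] Around each point $p$, the ball $B_p$ of radius $c/r(p)$ has a chart and a unitary frame in which $r(p)^2$ times the metric is uniformly equivalent to the Euclidean metric. In these charts, the coefficients of this metric, of the connection, of $r(p)^{-1}D$ and of $r(p)^{-2}H$ are bounded with all their derivatives.
\item[(T3)] $\|Qf\|\le C\|f\|_1$.
\end{enumerate}
All constants below depend only on the constants in the hypotheses. If $Q=0$, one may restrict throughout to the sections of one degree. Rescaling the local elliptic estimates and the Sobolev inequality gives
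\begin{equation}\label{garding}
\|r^{-1}\nabla f\|\le C\|f\|_1,\qquad|f(p)|\le Cr(p)\big(\|f\|_{L^2(B_p)}+\|Hf\|_{L^2(B_p)}\big).
\end{equation}

\begin{lemma}\label{semigroup}
For $a\in\bbR$ and $0<t\le2$,
\begin{gather*}
\|r^ae^{-tH}r^{-a}\|+t^{1/2}\|Dr^ae^{-tH}r^{-a}\|+t\,\|r^aHe^{-tH}r^{-a}\|\le C_a,\\
\|r^{a-4}e^{-tH}r^{-a}\|_{\rm tr}\le C_a\,t^{-2}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $r^aDr^{-a}=D-a\cl(d\log r)$, and the principal symbol of $Q$ is bounded by (T3). So $r^aHr^{-a}$ is associated to a form $\langle Df,Df'\rangle+q(f,f')$ with
\[
|q(f,f')|\le C_a\big(\|f\|_1\|f'\|+\|f\|\,\|f'\|_1\big).
\]
This form is sectorial, and the first line is the standard estimate for the analytic semigroup it generates. If $r$ is unbounded, apply this to $\min(r,R)$ and let $R\to\infty$.

By \eqref{garding}, the kernel of $r^{a-1}e^{-tH}r^{-a}$ has $L^2$-norm at most $C_a/t$ in its second variable. By (T1), $r^{a-2}e^{-tH}r^{-a}$ then has Hilbert--Schmidt norm at most $C_a/t$. Composing two such operators gives the second line.
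\end{proof}

A \textbf{tame pair} consists of tame operators $H$ on $Z$ and $H'$ on $Z'$, and of a common open set $U$ on which the metrics, the Dirac operators and the weights agree. It comes with endomorphisms $\sN$ and $\sN'$ that are bounded with all their derivatives in the charts of (T2). We require the coefficients of $H-H'$ and $\sN-\sN'$ on $U$ to be $O(r^{-\infty})$ with all their derivatives.

Let $\phi$ be a smooth function supported in $U$, with bounded derivatives, and with $d\phi$ supported in $\{r\le C\}$. Let $\phi_0$ be a bounded function supported in $\{r\le C\}$. Let $\cK$ and $\cK'$ be a fixed component of the supertraces of the kernels of $\sN e^{-tH}$ and $\sN'e^{-tH'}$ on the diagonal. Let $\theta(t)$ be either of the integrals
\[
\int_U\phi\,(\cK-\cK')\,dA,\qquad\int_Z\phi_0\,\cK\,dA .
\]

\begin{proposition}\label{compare}
\begin{enumerate}
\item[(i)] The integral $\theta(t)$ converges absolutely. As $t\to0$, it has an expansion $\sum_{j\ge-1}\theta_jt^j$ with uniformly bounded coefficients and remainders.
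\item[(ii)] Suppose that $Q$ and $Q'$ have positive degree in an auxiliary exterior or truncated polynomial algebra. Suppose also that $D^2$ and $D'^2$ have kernels of dimension at most $C$ and no spectrum in $(0,c)$. Then, uniformly for $t\ge1$, $\theta(t)$ is a polynomial of bounded degree with bounded coefficients, plus $O(e^{-c't})$.
\item[(iii)] Let a sequence of tame pairs satisfy the hypotheses of \textup{(ii)} uniformly and converge in $C^\infty$ on each set $\{r\le R\}$ to such a pair. Then the corresponding functions $\theta^{(l)}$ satisfy $\cM(t^{-q}\theta^{(l)})\to\cM(t^{-q}\theta)$ for every integer $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the first integral. The second needs only the local parts of the argument.

Put $J_t=e^{-tH}\phi-\phi e^{-tH'}$ and $V=H\phi-\phi H'$. The operator $V$ has order one, with coefficients that are $O(r^{-\infty})$. By Duhamel's formula,
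\[
J_t=-\int_0^te^{-(t-s)H}Ve^{-sH'}ds .
\]
So Lemma~\ref{semigroup} and \eqref{garding} give $\|r^aJ_tr^a\|\le C_a$ for every $a$ and $t\le2$. The identity
\begin{equation}\label{double}
J_t=e^{-tH/2}J_{t/2}+J_{t/2}e^{-tH'/2}
\end{equation}
and the trace estimate then give $\|r^aJ_t\|_{\rm tr}\le C_at^{-2}$. On $U$, the function $\phi(\cK-\cK')$ comes from the diagonal of $\sN J_t+(\sN-\sN')\phi e^{-tH'}$. Hence
\begin{equation}\label{tail}
\int_{r\ge R}|\phi\,(\cK-\cK')|\,dA\le C_a\,t^{-2}R^{-a}\qquad(0<t\le2).
\end{equation}

(i) For $t\,r(p)^2\le1$ and every $m$, we have
\begin{equation}\label{local}
\Big|\cK(t,p)-\sum_{j<m}a_j(p)\,t^j\Big|\le C_m\,r(p)^2\big(t\,r(p)^2\big)^m,
\end{equation}
where the $a_j$ are the usual local heat coefficients. To see this, rescale $B_p$ to unit size. Take the formal solution of the heat equation with pole at $p$, to high order, and cut it off in $B_p$. Its error is $O(t^m)$ in $C^2$. By Duhamel's formula and $\|e^{-tH}\|\le C$, its difference from the heat kernel is $O(t^m)$ in $L^2$, and so is the image of this difference under the rescaled $H$. The Sobolev inequality gives \eqref{local}.

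Now split the integral at $r=t^{-1/4}$. By \eqref{tail}, the outer part is $O(t^\infty)$. On the inner part, the remainder in \eqref{local} integrates to $O(t^{m/2-1})$, by (T1). The differences $a_j-a_j'$ are $O(r^{-\infty})$, so their integrals can be extended to all of $U$ with an error $O(t^\infty)$. This proves (i).

(ii) Since $Q$ is nilpotent, the resolvent of $H$ is a finite Neumann series in the resolvent of $D^2$. So $H$ has the same spectrum as $D^2$, with uniform resolvent bounds. The Riesz projection $\Pi$ at $0$ has bounded rank and norm. The operator $H\Pi$ has positive degree, hence is nilpotent, and $e^{-tH}\Pi$ is a polynomial in $t$. A contour integral gives
\begin{equation}\label{decay}
\|A_t\|\le Ce^{-c't},\qquad A_t=e^{-tH}(1-\Pi).
\end{equation}
Define $A'_t$ in the same way. Write $t=ms$ with $m$ an integer and $1\le s\le2$. Then
\[
A_t\phi-\phi A_t'=\sum_{l=0}^{m-1}A_s^{\,l}\,(A_s\phi-\phi A_s')\,A_s'^{\,m-1-l}.
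\]
The middle factor differs from $J_s$ by an operator of bounded rank and norm, so its trace norm is bounded. The sum therefore decays exponentially in trace norm. So does $(\sN-\sN')\phi A_t'$, by Lemma~\ref{semigroup}. This proves (ii).

(iii) Let $f$ be smooth with compact support, and put $f_s=e^{-sH}f$. Let $\phi_R$ be a cutoff equal to $1$ on $\{r\le R\}$ and to $0$ on $\{r\ge2R\}$, with derivatives bounded in the charts of (T2). Then
\[
(\partial_s+H_l)\phi_Rf_s=(H_l-H)\phi_Rf_s+[H,\phi_R]f_s .
\]
The first term tends to zero as $l\to\infty$. The second is $O(R^{-1}s^{-1/2})$ in $L^2$, by Lemma~\ref{semigroup}. So Duhamel's formula gives $e^{-tH_l}f\to e^{-tH}f$ in $L^2_{\rm loc}$. The heat kernels are locally bounded in $C^1$ by elliptic estimates, so they converge locally uniformly. With \eqref{tail} for $t\le2$, and the proof of (ii) for larger $t$, we get $\theta^{(l)}(t)\to\theta(t)$ for each $t$.

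The expansions in (i) and (ii) are uniform, and such expansions are unique. So their coefficients converge as well. The claim now follows by dominated convergence.
\end{proof}

\end{document}
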